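\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\ff}[1]{\mathbf{#1}}
\newcommand{\ints}{\mathbb Z}
\newcommand{\rats}{\mathbb Q}
\newcommand{\reals}{\mathbb R}
\newcommand{\complex}{\mathbb C}
\newcommand{\Weil}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\dual}{\hat{\mathcal T}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Metaplectic Tori and Rational Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weissman parameterized the genuine irreducible representations of covers of split tori, of real tori, and of tame covers of unramified tori.  We give a short proof of his theorem, deducing all three cases from one elementary criterion for lifting a rational point through an isogeny.
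\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F \not\cong \complex$ be a local field whose group $\mu_n$ of $n^{th}$ roots of unity has order $n$.  Let $\alg{T}$ be an $F$-torus, split by a finite Galois extension $L/F$ with group $\Gamma$.  Through the Hilbert symbol, a central extension $\alg{T}'$ of $\alg{T}$ by $\alg{K}_2$, in the sense of Brylinski and Deligne \cite{BD}, gives a cover of $T = \alg{T}(F)$:
$$1 \rightarrow \mu_n \rightarrow \tilde T \rightarrow T \rightarrow 1.$$
In \cite{W1}, Weissman extends Langlands' parameterization of the characters of $T$ to the set $\Irr_\epsilon(\tilde T)$ of genuine irreducible representations of $\tilde T$.  The difficulty lies in computing the center of $\tilde T$, and our purpose is to simplify that computation.

\subsection{Main Results}

The extension $\alg{T}'$ determines a $\Gamma$-invariant symmetric bilinear form $B$ on the cocharacter lattice $Y$ of $\alg{T}$.  Put
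$$Y^\# = \{ y \in Y : B(y, Y) \subset n \ints \}, \qquad Y^{\Gamma \#} = \{ y \in Y : B(y, Y^\Gamma) \subset n \ints \}.$$
Then $nY \subset Y^\# \subset Y^{\Gamma \#} \subset Y$, so there are isogenies $\alg{T}^\# \rightarrow \alg{T}^{\Gamma \#} \rightarrow \alg{T}$.  Let $\iota$ be their composite, and $\hat\iota \colon \dual \rightarrow \dual^\#$ the dual isogeny of complex tori.  We prove Theorem 1.2 of \cite{W1}, together with the refinements given in the body of that paper.

\begin{thm}[Weissman]
\label{Main}
Assume one of the following, and define $P^\dag$ accordingly.
\begin{enumerate}
\item
$\alg{T}$ is split.  Here $P^\dag$ is trivial.
\item
$F$ is nonarchimedean, $n$ is prime to the characteristic of the residue field $\ff{f}$, and $\alg{T}$ splits over an unramified extension.  Here, with bars denoting special fibres,
$$P^\dag = \frac{\Img(\alg{\bar T}^{\Gamma \#}(\ff{f}) \rightarrow \alg{\bar T}(\ff{f}))}{\Img(\alg{\bar T}^{\#}(\ff{f}) \rightarrow \alg{\bar T}(\ff{f}))}.$$
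\item
$F \cong \reals$.  Here
$$P^\dag = \frac{\Img(\pi_0 \alg{T}^{\Gamma \#}(\reals) \rightarrow \pi_0 \alg{T}(\reals))}{\Img(\pi_0 \alg{T}^{\#}(\reals) \rightarrow \pi_0 \alg{T}(\reals))}.$$
\end{enumerate}
Then there is a surjective, $H_c^1(\Weil_{L/F}, \dual)$-equivariant map
$$\Phi \colon \Irr_\epsilon(\tilde T) \rightarrow \frac{H_c^1(\Weil_{L/F}, \dual)}{H_c^1(\Weil_{L/F}, \dual \rightarrow \dual^\#)},$$
each of whose fibres is a torsor for the finite group $\Hom(P^\dag, \complex^\times)$.  In case (1), $\Phi$ is an isomorphism of complex varieties.
\end{thm}

The target of $\Phi$ means the quotient by the image of the hypercohomology group; see Remark \ref{Image}.

The proof rests on one observation.  Each $y \in Y^\Gamma$ gives a rational character $\chi_y = B(y, \cdot)$ of $\alg{T}$, and a rational point of $\alg{T}$ lifts to a rational point of $\alg{T}^{\Gamma \#}$ exactly when every such $\chi_y$ takes it to an $n^{th}$ power (Lemma \ref{Lift}).  The commutators in $\tilde T$ are expressed by these same characters.  So the center can be read off, by applying the observation over $F$ in cases (1) and (3), and over $\ff{f}$ in case (2).

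\subsection{Earlier Work}

The proof in \cite{W1} uses the Smith normal form in case (1), and a computation in component groups in case (3).  Case (2) is much the longest.  It passes to a cover of higher degree over $L$, solves congruences for $q$-twisted trace and difference operators on $Y/(q^{[L:F]} - 1)Y$, where $q = \#\ff{f}$, and interprets the solutions by Lang's theorem.

Later treatments are cohomological.  Weissman \cite[Theorem 1.3]{W2} bounds the center for an arbitrary torus, using local Tate duality and the cup-product formula of \cite{BD} for the commutator.  With those tools, Nakata \cite{Nak} extends case (2), in characteristic zero, to splitting fields whose ramification index is prime to $n$.  Le and Zhao \cite[\S\S 3.2--3.3]{LZ} give a criterion for a packet of a tame cover to be a torsor, and verify it for unramified tori.  We have seen only their overview of those sections, and make no comparison with their argument.

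Our computation of the center needs no twisted operators, Lang's theorem, Galois cohomology, or Tate duality.  Its inputs are the commutator formula for \emph{split} tori and the textbook properties of the Hilbert symbol.  It also gives Nakata's theorem, in any characteristic (Theorem \ref{Ram}).

Several steps are retained from \cite{W1}: the reduction to the center in Section \ref{GR}, the use of the maximal split subtorus over $\reals$, and, for unramified tori, the product decomposition of $T$ and the idea of testing against norms.  Lemma \ref{Lift} is a form of Kummer theory.  For split tori it is implicit in \cite[Proposition 1.1 and Theorem 1.3]{W2}, and in general it describes by hand the kernel of a connecting homomorphism of the kind used in \cite[\S 4]{Nak}.

\section{Background}

\subsection{The Hilbert symbol}

We refer to \cite[Chapter XIV]{Ser} for these facts.  The Hilbert symbol $(\cdot, \cdot)_n$ factors through a homomorphism $\alg{K}_2(F) \rightarrow \mu_n$, and is non-degenerate on $F^\times / F^{\times n}$.  For a nonarchimedean local field $E$ with normalized valuation $v$, the tame symbol $\partial_E$ sends $\{a, b\} \in \alg{K}_2(E)$ to the residue of
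$$(-1)^{v(a) v(b)} a^{v(b)} b^{-v(a)}.$$
If $F$ is nonarchimedean and $n$ is prime to $q = \#\ff{f}$, then $n$ divides $q - 1$, and the Hilbert symbol is the Teichm\"uller lift of $\partial_F^{\pm (q-1)/n}$, the sign depending on conventions.  Its kernel in $\alg{K}_2(F)$ is then $\partial_F^{-1}(\ff{f}^{\times n})$.

\subsection{Tori}

Let $X = \Hom(Y, \ints)$ be the character lattice.  For $y \in Y$, define $\chi_y = B(y, \cdot) \in X$, so that
$$\chi_y(z(a)) = a^{B(y,z)} \quad \mbox{for } z \in Y.$$
If $y \in Y^\Gamma$ then $\chi_y \in X^\Gamma$.  Also, $y \in Y^\#$ if and only if $\chi_y \in nX$.

Write $T^\# = \alg{T}^\#(F)$, and let $T^n$ be the group of $n^{th}$ powers in $T$.  It is open, since $n$ is invertible in $F$, and hence of finite index, since $T$ is compactly generated.  As $nY \subset Y^\#$, we have $T^n \subset \iota(T^\#)$.

Let $\XX(A)$ denote the group of continuous homomorphisms from a locally compact abelian group $A$ to $\complex^\times$.  Since $\complex^\times$ is divisible, restriction of characters to an open subgroup is surjective.  Langlands' theorem \cite{Lan} (see also \cite{Lab}) is an isomorphism
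$$\XX(T) \cong H_c^1(\Weil_{L/F}, \dual),$$
natural in tori split by $L$.  Here $\Weil_{L/F}$ is the relative Weil group, $\dual = X \otimes \complex^\times$, and cohomology is continuous.

\subsection{Central extensions}

We use the following results of \cite{BD}.  The group $\tilde T$ is a locally compact topological central extension of $T$ \cite[\S 10.3]{BD}.  The form $B$ is the bilinear form of the quadratic form attached to $\alg{T}'$ in \cite[\S 3]{BD}, and its formation commutes with field extension and with restriction to subtori.  If $\alg{T}$ is split over a finite extension $E$ of $F$, then the commutator $c_E \colon \alg{T}(E) \times \alg{T}(E) \rightarrow \alg{K}_2(E)$ of $\alg{T}'(E)$ is given by \cite[Corollary 3.14]{BD}:
\begin{equation}
\label{Comm}
c_E(y(a), z(b)) = \{a, b\}^{B(y,z)} \qquad (y, z \in Y, \ a, b \in E^\times).
\end{equation}

\section{Genuine Representations}
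\label{GR}

We fix the following notation.
\begin{itemize}
\item
$\epsilon \colon \mu_n \rightarrow \complex^\times$ is an injective character.  A continuous character of the center $Z(\tilde T)$ is \emph{genuine} if it extends $\epsilon$.
\item
$\Irr_\epsilon(\tilde T)$ is the set of classes of irreducible complex representations $\pi$ of $\tilde T$ having a genuine central character $\omega_\pi$.  The group $\XX(T) \cong H_c^1(\Weil_{L/F}, \dual)$ acts on it by twisting.
\item
$C \colon T \times T \rightarrow \mu_n$ is the commutator pairing of $\tilde T$, and $Z^\dag \subset T$ is its kernel.  Thus $Z^\dag = Z(\tilde T)/\mu_n$, and $Z^\dag \supset T^n$.
\end{itemize}

\begin{prop}
\label{Red}
Suppose that $\iota(T^\#) \subset Z^\dag$, and let $P = Z^\dag / \iota(T^\#)$.  Then there is a surjective equivariant map $\Phi$, with source and target as in Theorem \ref{Main}, whose fibres are torsors for the finite group $\XX(P)$.  If $P$ is trivial, $\Phi$ is an isomorphism of varieties.
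\end{prop}
\begin{proof}
We first recall the Stone--von Neumann argument (cf. \cite[\S 0.3]{KP}).  For a genuine character $\omega$, the algebra $\complex[\tilde T] / \langle z - \omega(z) : z \in Z(\tilde T) \rangle$ is a twisted group algebra of the finite group $T / Z^\dag$, so it is semisimple.  Conjugation by a lift of $s$ multiplies the basis vector indexed by $t$ by $\epsilon(C(s,t))$, so the center of the algebra is $\complex$.  It therefore has exactly one simple module.  Thus $\pi \mapsto \omega_\pi$ is a bijection from $\Irr_\epsilon(\tilde T)$ to the set of genuine characters.

By Pontrjagin duality there is a genuine character $\omega_0$.  Define $\Phi$ as the composite
$$\Irr_\epsilon(\tilde T) \xrightarrow{\ \pi \mapsto \omega_\pi / \omega_0\ } \XX(Z^\dag) \xrightarrow{\ \mathrm{res}\ } \XX(\iota(T^\#)).$$
Both maps are $\XX(T)$-equivariant.  The first is bijective, and the second is surjective with kernel $\XX(P)$.

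To identify the target, use the exact sequence of hypercohomology \cite[Appendix A]{KS}, for the complex placed in degrees $0$ and $1$:
$$H_c^1(\Weil_{L/F}, \dual \rightarrow \dual^\#) \xrightarrow{\ \eta\ } H_c^1(\Weil_{L/F}, \dual) \xrightarrow{\ \hat\iota\ } H_c^1(\Weil_{L/F}, \dual^\#).$$
Since $\iota(T^\#)$ is open in $T$, and Langlands' isomorphism is natural,
$$\XX(\iota(T^\#)) \cong \XX(T) / \Ker \left( \XX(T) \rightarrow \XX(T^\#) \right) \cong H_c^1(\Weil_{L/F}, \dual) / \Img(\eta).$$

Finally, the variety structures on $\Irr_\epsilon(\tilde T)$ and $H_c^1(\Weil_{L/F}, \dual)$ are those of $\XX(Z^\dag)$ and $\XX(T)$.  The restriction $\XX(T) \rightarrow \XX(\iota(T^\#))$ is a surjection of complex algebraic groups, hence a quotient map.  This gives the last assertion.
\end{proof}

It remains to show, in each case, that $\iota(T^\#) \subset Z^\dag$ with quotient $P^\dag$.

\begin{rem}
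\label{Image}
The kernel of $\eta$ is the cokernel of $\dual^\Gamma \rightarrow (\dual^\#)^\Gamma$, so $\eta$ is injective for split tori.  Contrary to a remark in \cite[\S 5]{W1}, it need not be injective for unramified tori.  Take an unramified anisotropic maximal torus in $\alg{SL}_2$, with $Y = \ints$, $B(y,z) = 2yz$, and $n = 4$.  Then $Y^\# = 2Y$, and the map on invariants is the squaring map of $\{ \pm 1 \}$.  This is why the quotient in Theorem \ref{Main} must be taken by the image of $\eta$.
\end{rem}

\section{The Image of an Isogeny}

In this section, $k$ is either $F$ or, when $F$ is nonarchimedean and $n$ is prime to $q$, the residue field $\ff{f}$.  In both cases $k$ contains $n$ distinct $n^{th}$ roots of unity.  The absolute Galois group $G$ of $F$ acts on a separable closure $k_s$ with fixed field $k$, and acts on $Y$ through $\Gamma$.  For a $\Gamma$-stable sublattice $W \subset Y$, put
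$$I_k(W) = \Img \left( (W \otimes k_s^\times)^G \rightarrow (Y \otimes k_s^\times)^G \right).$$
Thus $I_F(Y^\#) = \iota(T^\#)$.  In case (2) of Theorem \ref{Main}, $P^\dag = I_{\ff{f}}(Y^{\Gamma \#}) / I_{\ff{f}}(Y^\#)$.

\begin{lem}
\label{Lift}
A point $t \in (Y \otimes k_s^\times)^G$ lies in $I_k(Y^{\Gamma \#})$ if and only if $\chi_y(t) \in k^{\times n}$ for all $y \in Y^\Gamma$.
\end{lem}
\begin{proof}
By its definition, $Y^{\Gamma \#}$ is the dual of the lattice
$$X' = X + \{ \chi_y / n : y \in Y^\Gamma \} \subset X \otimes \rats.$$
So the map $Y^{\Gamma \#} \otimes k_s^\times \rightarrow Y \otimes k_s^\times$ is the restriction $\Hom(X', k_s^\times) \rightarrow \Hom(X, k_s^\times)$.  It is surjective, because $nY \subset Y^{\Gamma \#}$ and $k_s^\times$ is $n$-divisible.

Let $t' \colon X' \rightarrow k_s^\times$ be \emph{any} extension of $t$.  It is $G$-equivariant on $X$, and the other generators $\chi_y / n$ of $X'$ are fixed by $G$.  Hence $t'$ is equivariant if and only if every $t'(\chi_y / n)$ lies in $k$.  But $t'(\chi_y / n)$ is an $n^{th}$ root of $\chi_y(t)$.  As $k$ contains all $n^{th}$ roots of unity, this root lies in $k$ if and only if $\chi_y(t) \in k^{\times n}$.
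\end{proof}

\section{Split Tori and Tori over $\reals$}

Let $S = Y^\Gamma \otimes F^\times \subset T$ be the group of rational points of the maximal split subtorus.

\begin{prop}
\label{SplitCenter}
If $T = S \cdot T^n$, then $Z^\dag = I_F(Y^{\Gamma \#})$.
\end{prop}
\begin{proof}
For $y \in Y^\Gamma$, $a \in F^\times$, and $t \in T$, we have
$$C(y(a), t) = (a, \chi_y(t))_n.$$
Indeed, both sides are multiplicative in $t$ and trivial on $T^n$, and they agree on $S$ by \eqref{Comm} for the split subtorus.  The elements $y(a)$ generate $T$ modulo $T^n$.  By non-degeneracy of the Hilbert symbol, $t \in Z^\dag$ if and only if $\chi_y(t) \in F^{\times n}$ for all $y \in Y^\Gamma$.  Now apply Lemma \ref{Lift} with $k = F$.
\end{proof}

\begin{thm}
\label{SR}
In cases (1) and (3), $\iota(T^\#) \subset Z^\dag$ and $Z^\dag / \iota(T^\#) \cong P^\dag$.
\end{thm}
\begin{proof}
If $\alg{T}$ is split, then $T = S$ and $Y^{\Gamma \#} = Y^\#$, so $Z^\dag = \iota(T^\#)$.

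A real torus is a product of copies of the three tori with real points $\reals^\times$, $U(1)$, and $\complex^\times$.  Hence $T = S \cdot T^\circ$, where the identity component $T^\circ$ is divisible.  So Proposition \ref{SplitCenter} applies, and
$$T^\circ \subset T^n \subset \iota(T^\#) = I_F(Y^\#) \subset I_F(Y^{\Gamma \#}) = Z^\dag.$$
The quotient $Z^\dag / \iota(T^\#)$ may therefore be computed in $\pi_0 T = T / T^\circ$, where it is $P^\dag$ by definition.
\end{proof}

\section{Unramified Tori}

We turn to case (2).  The groups $Z^\dag$, $\iota(T^\#)$, and $P^\dag$ do not depend on $L$, so we take $L/F$ unramified.  We fix the following notation.
\begin{itemize}
\item
$\varpi$ is a uniformizer of $F$.
\item
$\ff{l}$ is the residue field of $L$, and $\ff{l}^\times \subset L^\times$ by the Teichm\"uller lift.
\item
$U$ is the group of principal units of $L$.  It is uniquely $n$-divisible.
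\end{itemize}

\subsection{The commutator}

Tensor the $\Gamma$-equivariant decomposition $L^\times = \varpi^\ints \times \ff{l}^\times \times U$ with $Y$, and take invariants.  With $\bar T = (Y \otimes \ff{l}^\times)^\Gamma = (Y \otimes \ff{f}_s^\times)^G$ and $T_+ = (Y \otimes U)^\Gamma$, this gives
\begin{equation}
\label{Dec}
T = Y^\Gamma \times \bar T \times T_+,
\end{equation}
where $y \in Y^\Gamma$ stands for $y(\varpi)$.  The group $T_+$ is $n$-divisible, so it lies in $T^n$, and hence in both $Z^\dag$ and $\iota(T^\#)$.  The same decomposition for $Y^\#$ now gives
\begin{equation}
\label{Sharp}
\iota(T^\#) = (Y^\#)^\Gamma \times I_{\ff{f}}(Y^\#) \times T_+.
\end{equation}

\begin{prop}
\label{Tame}
Let $s = y(\varpi) u$ and $s' = y'(\varpi) u'$, with $y, y' \in Y^\Gamma$ and $u, u' \in \bar T$.  Then $C(s, s') = 1$ if and only if the element
\begin{equation}
\label{Test}
(-1)^{B(y,y')} \, \chi_{y'}(u) \, \chi_y(u')^{-1}
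\end{equation}
of $\ff{f}^\times$ lies in $\ff{f}^{\times n}$.
\end{prop}
\begin{proof}
We have $C(s,s') = 1$ if and only if $\partial_F \, c_F(s,s') \in \ff{f}^{\times n}$, where $c_F$ is the commutator of $\alg{T}'(F)$.  The image of $c_F(s,s')$ in $\alg{K}_2(L)$ is $c_L(s,s')$, and $L/F$ is unramified, so $\partial_F \, c_F(s,s') = \partial_L \, c_L(s,s')$.  For $a, b \in \ff{l}^\times$,
$$\partial_L \{\varpi, \varpi\} = -1, \quad \partial_L \{a, \varpi\} = a, \quad \partial_L \{\varpi, b\} = b^{-1}, \quad \partial_L \{a, b\} = 1.$$
By \eqref{Comm} over $L$ and bimultiplicativity, $\partial_L \, c_L(s,s')$ equals \eqref{Test}.
\end{proof}

\subsection{The center and the packet group}

\begin{thm}
\label{Unr}
In case (2),
$$Z^\dag = (Y^\#)^\Gamma \times I_{\ff{f}}(Y^{\Gamma \#}) \times T_+.$$
Consequently $\iota(T^\#) \subset Z^\dag$ and $Z^\dag / \iota(T^\#) \cong P^\dag$.
\end{thm}
\begin{proof}
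Let $s = y(\varpi) u$, with $y \in Y^\Gamma$ and $u \in \bar T$.

Suppose first that $s \in Z^\dag$.  Choose $a \in \ff{l}^\times$ whose norm $g$ generates $\ff{f}^\times$.  Given $z \in Y$, apply Proposition \ref{Tame} with $y' = 0$ and $u' = \prod_{\sigma \in \Gamma} \sigma(z(a))$.  Since $\chi_y$ commutes with $\Gamma$, we get $g^{B(y,z)} = \chi_y(u') \in \ff{f}^{\times n}$.  As $n$ divides $q-1$, it follows that $n$ divides $B(y,z)$.  Thus $y \in Y^\#$.

Now suppose only that $y \in Y^\#$.  Then $B(y,y') \in n \ints$ and $\chi_y \in n X^\Gamma$, so the first and last factors of \eqref{Test} always lie in $\ff{f}^{\times n}$.  Hence $s \in Z^\dag$ if and only if $\chi_{y'}(u) \in \ff{f}^{\times n}$ for all $y' \in Y^\Gamma$.  By Lemma \ref{Lift} with $k = \ff{f}$, this says that $u \in I_{\ff{f}}(Y^{\Gamma \#})$.

This proves the formula for $Z^\dag$, and comparison with \eqref{Sharp} gives the rest.
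\end{proof}

Theorem \ref{Main} now follows from Proposition \ref{Red} and Theorems \ref{SR} and \ref{Unr}.

\subsection{Ramification prime to $n$}

The following complement is not needed for Theorem \ref{Main}.  In characteristic zero it is the main theorem of \cite{Nak}.

\begin{thm}
\label{Ram}
Suppose that $F$ is nonarchimedean, and that $n$ is prime both to $q$ and to the ramification index $e$ of $L/F$.  Then $\iota(T^\#) \subset Z^\dag$ and
$$Z^\dag / \iota(T^\#) \cong I_{\ff{f}}(Y^{\Gamma \#}) / I_{\ff{f}}(Y^\#).$$
\end{thm}
\begin{proof}
The subgroup $M = \varpi^\ints \times \ff{l}^\times \times U$ now has index $e$ in $L^\times$.  Put $T_0 = (Y \otimes M)^\Gamma$ and $T_0^\# = (Y^\# \otimes M)^\Gamma$.  These contain the $e^{th}$ powers in $T$ and $T^\#$, so $T = T_0 \cdot T^n$ and $T^\# = T_0^\# \cdot (T^\#)^n$.  In particular, membership in $Z^\dag$ can be tested against $T_0$.  The right sides of \eqref{Dec} and \eqref{Sharp} describe $T_0$ and $\iota(T_0^\#)$.

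In the proof of Proposition \ref{Tame}, $\partial_L$ now restricts to $\partial_F^e$, and the four displayed values are raised to the power $e$.  So $\partial_F \, c_F(s,s')$ and \eqref{Test} have the same $e^{th}$ power, and hence the same class in $\ff{f}^\times / \ff{f}^{\times n}$.  The proposition thus remains true.  In the proof of Theorem \ref{Unr}, $g$ is replaced by $g^e$, which still generates $\ff{f}^\times / \ff{f}^{\times n}$.  That proof therefore gives $\iota(T_0^\#) \subset Z^\dag$, whence $\iota(T^\#) \subset Z^\dag$, and
$$(Z^\dag \cap T_0) / \iota(T_0^\#) \cong I_{\ff{f}}(Y^{\Gamma \#}) / I_{\ff{f}}(Y^\#).$$
Finally, $T_0 / \iota(T_0^\#) \rightarrow T / \iota(T^\#)$ is a map of groups killed by $n$, with kernel and cokernel killed by $e$.  So it is an isomorphism, and it carries $(Z^\dag \cap T_0) / \iota(T_0^\#)$ onto $Z^\dag / \iota(T^\#)$.
\end{proof}

\end{document}
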